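\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Plenty of big projections: a short proof]{A short proof that plenty of big projections imply big pieces of Lipschitz graphs}
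\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for all $0<n<d$, of Orponen's theorem that $n$-regular subsets of $\R^{d}$ with plenty of big projections have big pieces of Lipschitz graphs. Beyond textbook material, it needs only dyadic cubes and Dorronsoro's estimate for Lipschitz functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix integers $0<n<d$. A closed set $E\subset\R^{d}$ is \emph{$n$-regular} with constant $C_{0}\geq1$ if
\[
C_{0}^{-1}r^{n}\leq\calH^{n}(E\cap B(x,r))\leq C_{0}r^{n},\qquad x\in E,\ 0<r<\diam(E).
\]
Let $G(d,n)$ be the space of $n$-dimensional subspaces of $\R^{d}$. We write $\pi_{V}$ for the orthogonal projection onto $V\in G(d,n)$, and use the metric $\|\pi_{V}-\pi_{W}\|$ on $G(d,n)$. An \emph{$L$-Lipschitz graph} is the graph of an $L$-Lipschitz map $V\to V^{\perp}$, for some $V\in G(d,n)$. We say that $E$ has \emph{big pieces of Lipschitz graphs} (BPLG) if there are $\theta,L>0$ such that each ball $B(x,r)$ with $x\in E$ and $0<r<\diam(E)$ admits an $L$-Lipschitz graph $\Gamma$ with
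\[
\calH^{n}(E\cap\Gamma\cap B(x,r))\geq\theta r^{n}.
\]
A large subset of a Lipschitz graph over $V$ has large projections onto all planes near $V$. In 1993, David and Semmes \cite{DS93} asked if this property of the projections characterises BPLG.

\begin{definition}[BP and PBP]
An $n$-regular set $E$ has \emph{plenty of big projections} (PBP) with constant $\delta\in(0,1)$ if, for all $x\in E$ and $0<r<\diam(E)$, there is $V_{x,r}\in G(d,n)$ such that
\[
\calH^{n}(\pi_{V}(E\cap B(x,r)))\geq\delta r^{n},\qquad V\in B(V_{x,r},\delta).
\]
If the inequality is only required for $V=V_{x,r}$, then $E$ has \emph{big projections} (BP).
\end{definition}

David and Semmes showed that one projection per ball is enough when $E$ is flat in most balls. Flatness is measured by
\[
\beta(x,r):=\inf_{W}\sup_{y\in E\cap B(x,r)}\frac{\dist(y,W)}{r},
\]
where $W$ ranges over affine $n$-planes.

\begin{definition}[WGL]
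An $n$-regular set $E$ satisfies the \emph{weak geometric lemma} (WGL) if, for each $\epsilon>0$, there is $C(\epsilon)$ such that for all $x_{0}\in E$ and $0<r_{0}<\diam(E)$,
\[
\int_{0}^{r_{0}}\calH^{n}(\{x\in E\cap B(x_{0},r_{0}):\beta(x,r)\geq\epsilon\})\,\frac{dr}{r}\leq C(\epsilon)r_{0}^{n}.
\]
\end{definition}

\begin{thm}[David--Semmes \cite{DS93}]\label{t:DS}
An $n$-regular set with \textup{BP} and the \textup{WGL} has \textup{BPLG}.
\end{thm}

Their question was settled by Orponen \cite{Or}. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Orponen]\label{main}
Every $n$-regular set $E\subset\R^{d}$ with \textup{PBP} has \textup{BPLG}. The constants $\theta$ and $L$ depend only on $d$ and on the regularity and \textup{PBP} constants of $E$.
\end{thm}

In particular, such sets are uniformly $n$-rectifiable in the sense of \cite{DS91}. Like Orponen, we prove that PBP implies the WGL. So that the whole route is visible, a brief proof of Theorem \ref{t:DS} is included in Appendix \ref{app}.

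\subsection{Previous and related work}
Theorem \ref{main} is a quantitative relative of the projection theorem of Besicovitch \cite{Be} and Federer \cite{Fe}. An earlier quantification, in the plane, was found by Tao \cite{Ta}. Martikainen and Orponen \cite{MO} obtained big pieces of Lipschitz graphs from $L^{2}$ bounds for projected measures. After \cite{Or}, D\k{a}browski \cite{Da1,Da2} developed a different method for $(n,d)=(1,2)$. It culminates in a stronger theorem, whose only hypothesis besides regularity is large Favard length at a single scale. That proof is long, and it also relies on \cite{MO}. We do not recover the single-scale theorem. To our knowledge, the only previous proof of Theorem \ref{main} in all dimensions is the one in \cite{Or}. See \cite{To} for a recent survey.

\subsection{The argument and its sources}
Fix a plane $V_{0}$, and call a dyadic cube on $E$ \emph{steep} if, at the scale of the cube, $E$ has a chord almost orthogonal to $V_{0}$. Given a direction of projection, call a point of a cube $R$ \emph{light in $R$} if every tube centred at that point, in that direction, has bounded density near $R$. The proof rests on two facts.
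\begin{itemize}
\item[(i)] If a cube has a big projection, then a fixed fraction of its points are light in it (Lemma \ref{l:light}).
\item[(ii)] If many steep cubes lie between $Q$ and $R\supset Q$, then for a fixed fraction of the directions near $V_{0}$, no point of $Q$ is light in $R$ (Lemma \ref{l:heavy}).
\end{itemize}
For a direction as in (ii), the points light in $Q$ are disjoint from those light in $R$, or in any ancestor of $R$. By (i), these disjoint sets are large. Integrating over the directions gives a Carleson packing condition. Between steep cubes, $E$ stays close to a Lipschitz graph, and the WGL follows from Dorronsoro's theorem.

The disjointness argument, carried out in Section \ref{s:packing}, is the main new point. It takes the place of the ``width'' in \cite{Or}. With the width go its Carleson estimate, the spanning graphs, the criterion for positive width, and the stopping-time lemma in the appendix of \cite{Or}. Moreover, since our trees are defined by steepness instead of $\beta$-numbers, we need neither the auxiliary discs of \cite{Or} nor any result from \cite{MO}.

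The other ideas have precedents. The plan of turning points in cones into heavy tubes, and playing these against a packing condition, is Orponen's. Fact (ii) is a version of the Besicovitch--Federer argument in \cite[\S7]{Or}, including the restriction to $n$-parameter families of projections. Here one inequality replaces its two cases. The use of the maximal theorem in (i) is a known device, see \cite{DJ,Da2}. That repeated high multiplicity destroys projections is also the principle behind the combinatorial part of \cite{NPV}. Finally, Section \ref{s:flat} adapts the standard construction of a Lipschitz graph from a tree \cite{DS91}, and the comparison of $\beta$-numbers in \cite[\S6]{Or}. For trees defined by cones, see also \cite{CT}.

\subsection{Notation}
Balls are open, and $\lambda B$ is the concentric $\lambda$-fold dilate of a ball or Euclidean cube $B$. We write $|F|$ for the Lebesgue outer measure of a subset of an $n$-plane, and normalise $\calH^{n}$ to agree with it. Throughout, $E$ is $n$-regular with constant $C_{0}$, and $\mu:=\calH^{n}|_{E}$. Constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $C_{0}$ and $\delta$. Any further dependence is shown by a subscript. Note that $\mu(B(x,r))\lesssim r^{n}$ for all $x\in\R^{d}$ and all $r>0$.

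\section{Preliminaries on the Grassmannian}

It is easier to compute with oblique projections than with orthogonal ones. Write $x=(x',x'')\in\R^{n}\times\R^{d-n}$, identify $\R^{n}$ with $\R^{n}\times\{0\}\in G(d,n)$, and define
\[
P_{i,a}(x):=x'-x_{i}a\in\R^{n},\qquad n<i\leq d,\ a\in\R^{n}.
\]
These maps are $2$-Lipschitz when $|a|\leq1$.

\begin{lemma}\label{l:oblique}
For each $P=P_{i,a}$ there is $V\in G(d,n)$, at distance at most $|a|$ from $\R^{n}$, such that $|P(F)|\geq|\pi_{V}(F)|$ for all $F\subset\R^{d}$.
\end{lemma}

\begin{proof}
Let $V:=(\ker P)^{\perp}=\{t-\langle a,t\rangle e_{i}:t\in\R^{n}\}$. This plane is obtained by rotating $\R^{n}$ through the angle $\arctan|a|$ in the span of $a$ and $e_{i}$, so its distance from $\R^{n}$ is at most $|a|$. For $v=t-\langle a,t\rangle e_{i}\in V$ we have $|Pv|=|t+\langle a,t\rangle a|\geq|v|$. Since $P=P\circ\pi_{V}$, the claim follows.
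\end{proof}

\section{Dyadic reformulations}

\subsection{Dyadic cubes}
We use the dyadic cubes of David and Christ, see \cite{Ch} or \cite[\S2]{DS93}, normalised as follows. For each integer $j$ with $2^{-j}\leq\diam(E)$ there is a Borel partition $\calD_{j}$ of $E$, and $\calD_{j+1}$ refines $\calD_{j}$. Each $Q\in\calD_{j}$ has a \emph{side-length} $\ell(Q):=2^{-j}$ and a \emph{centre} $c_{Q}\in Q$ such that
\[
\diam(Q)\leq\ell(Q)\quad\text{and}\quad E\cap B(c_{Q},c\ell(Q))\subset Q,
\]
where $c=c(d,C_{0})\in(0,1)$. In particular $\mu(Q)\sim\ell(Q)^{n}$. Let $\calD$ be the family of all the cubes. Cubes of different generations are regarded as different, and $Q\subset R$ is understood to include the condition $\ell(Q)\leq\ell(R)$. We put
\[
B_{Q}:=B(c_{Q},3\ell(Q))\quad\text{and}\quad\beta(Q):=\inf_{W}\sup_{y\in E\cap B_{Q}}\frac{\dist(y,W)}{\ell(Q)},
\]
with $W$ again an affine $n$-plane. If $Q\subset R$, then $\lambda B_{Q}\subset\lambda B_{R}$ for all $\lambda\geq1$.

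\subsection{Dyadic forms of PBP and WGL}
The usual dyadic form of the WGL, and the only form we use, reads
\begin{equation}\label{WGL}
\sum_{Q\subset Q_{0},\ \beta(Q)\geq\epsilon}\mu(Q)\leq C(\epsilon)\mu(Q_{0}),\qquad Q_{0}\in\calD,\ \epsilon>0.
\end{equation}
For $V_{0}\in G(d,n)$ and $\delta\in(0,1)$, consider the \emph{good cubes}
\[
\calG(V_{0},\delta):=\{Q\in\calD:|\pi_{V}(Q)|\geq\delta\ell(Q)^{n}\text{ for all }V\in B(V_{0},\delta)\}.
\]
The next proposition holds for every $n$-regular set, whether or not it has PBP.

\begin{proposition}\label{mainProp}
For all $V_{0}\in G(d,n)$, $\delta,\epsilon\in(0,1)$ and $Q_{0}\in\calD$,
\[
\sum_{\substack{Q\in\calG(V_{0},\delta)\\ Q\subset Q_{0},\ \beta(Q)\geq\epsilon}}\mu(Q)\lesssim_{\epsilon}\mu(Q_{0}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ have PBP with constant $\delta_{0}$. Put $\delta:=c^{n}\delta_{0}/2$, and fix a finite $\delta$-net in $G(d,n)$. Applying PBP to the ball $B(c_{Q},c\ell(Q))$, we see that each $Q\in\calD$ lies in $\calG(V_{0},\delta)$ for some $V_{0}$ in the net. Summing Proposition \ref{mainProp} over the net gives \eqref{WGL}. Now apply Theorem \ref{t:DS}, in the dyadic form of Proposition \ref{p:DS}.
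\end{proof}

\section{Construction of trees}

We fix $V_{0},\delta,\epsilon,Q_{0}$ as in Proposition \ref{mainProp}, and rotate so that $V_{0}=\R^{n}$. Set
\[
\calG:=\calG(V_{0},\delta),\qquad\rho:=\delta/d,\qquad A:=6d/\rho.
\]

\begin{definition}[Steep cubes]\label{d:steep}
A cube $S\in\calD$ is \emph{steep} if there are $x\in S$ and $y\in E$ with
\[
|x'-y'|\leq\ell(S)\quad\text{and}\quad A\ell(S)\leq|x-y|\leq2A\ell(S).
\]
\end{definition}

For $Q\subset Q_{0}$, let $k(Q)$ be the number of steep cubes $S$ with $Q\subsetneq S\subset Q_{0}$. Thus, if $Q\subset R\subset Q_{0}$, exactly $k(Q)-k(R)$ steep cubes satisfy $Q\subsetneq S\subset R$. For $k\geq0$, let $\Top_{k}$ consist of the maximal cubes in
\[
\{Q\in\calG:Q\subset Q_{0}\text{ and }k(Q)=k\}.
\]
The cubes in each $\Top_{k}$ are pairwise disjoint. To $R\in\Top:=\bigcup_{k}\Top_{k}$ we attach the \emph{tree}
\[
\calT(R):=\{Q\subset R:k(Q)=k(R)\}.
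\]
We need one estimate for the top cubes, and one for the individual trees.

\begin{proposition}\label{p:top}
We have $\sum_{R\in\Top}\mu(R)\lesssim\mu(Q_{0})$.
\end{proposition}

\begin{proposition}\label{p:tree}
For each $R\in\Top$, we have $\sum_{Q\in\calT(R),\,\beta(Q)\geq\epsilon}\mu(Q)\lesssim_{\epsilon}\mu(R)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{mainProp}]
Every good cube $Q\subset Q_{0}$ is contained in some $R\in\Top_{k(Q)}$, and then $Q\in\calT(R)$. Sum Proposition \ref{p:tree} over $R\in\Top$ and use Proposition \ref{p:top}.
\end{proof}

\section{The top cubes satisfy a packing condition}\label{s:packing}

Let $I_{0}:=[-\rho,\rho)^{n}$, and let $\calP$ be the family of maps $P_{i,a}$ indexed by $n<i\leq d$ and $a\in I_{0}$. We view $\calP$ as $d-n$ copies of $I_{0}$, each carrying Lebesgue measure. Since $|a|<\delta$ on $I_{0}$, Lemma \ref{l:oblique} gives
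\begin{equation}\label{bigP}
|P(R)|\geq\delta\ell(R)^{n},\qquad R\in\calG,\ P\in\calP.
\end{equation}
For $P\in\calP$ and $R\in\calD$, define
\[
M_{P,R}(t):=\sup_{s>0}\frac{\mu(AB_{R}\cap P^{-1}(B(t,s)))}{s^{n}},\qquad t\in\R^{n}.
\]
This is the Hardy--Littlewood maximal function of a measure on $\R^{n}$ with total mass $\mu(AB_{R})\lesssim\ell(R)^{n}$. By the weak type $(1,1)$ inequality, we can fix $K\sim1$ such that
\begin{equation}\label{weak}
|\{M_{P,R}>K\}|\leq\tfrac{\delta}{2}\ell(R)^{n},\qquad R\in\calD,\ P\in\calP.
\end{equation}
The \emph{light points} of $R$ form the Borel set
\[
F(P,R):=\{x\in R:M_{P,R}(Px)\leq K\}.
\]
Since $M_{P,R}$ increases with $R$, a point that is light in a cube is also light in every smaller cube containing it:
\begin{equation}\label{mono}
Q\cap F(P,R)\subset F(P,Q),\qquad Q\subset R.
\end{equation}

\begin{lemma}\label{l:light}
If $R\in\calG$ and $P\in\calP$, then $\mu(F(P,R))\gtrsim\mu(R)$.
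\end{lemma}

\begin{proof}
The map $P$ is $2$-Lipschitz and sends $F(P,R)$ onto $P(R)\setminus\{M_{P,R}>K\}$. By \eqref{bigP} and \eqref{weak}, $2^{n}\mu(F(P,R))\geq\frac{\delta}{2}\ell(R)^{n}$.
\end{proof}

The following lemma is proved in the next section.

\begin{lemma}\label{l:heavy}
There is an integer $H\sim1$ with the following property. Let $Q,R\in\calD$, and suppose that at least $H$ steep cubes $S$ satisfy $Q\subsetneq S\subset R$. Then there is a Borel set $\calP'\subset\calP$ of measure $\gtrsim1$ such that
\[
Q\cap F(P,R)=\emptyset,\qquad P\in\calP'.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:top}]
The families $\Top_{0},\ldots,\Top_{H-1}$ contribute at most $H\mu(Q_{0})$. Let $\Top'$ be the rest of $\Top$. For $Q\in\Top'$, let $Q^{*}\subset Q_{0}$ be the smallest cube containing $Q$ with $k(Q^{*})\leq k(Q)-H$. It exists because $k(Q_{0})=0$. Let $\calP_{Q}\subset\calP$ be the set given by Lemma \ref{l:heavy} for the pair $Q\subset Q^{*}$.

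Fix $P\in\calP$. We claim that no point lies in more than $H$ of the sets
\[
F(P,Q),\qquad Q\in\Top'\text{ with }P\in\calP_{Q}.
\]
Suppose that $x$ lies in $H+1$ of them. The corresponding cubes are nested and belong to different families $\Top_{k}$. So two of them, $Q\subset R$, satisfy $k(R)\leq k(Q)-H$. Then $Q\subset Q^{*}\subset R$, and \eqref{mono} leads to the contradiction
\[
x\in Q\cap F(P,R)\subset Q\cap F(P,Q^{*})=\emptyset.
\]
The claim and Lemma \ref{l:light} give
\[
\sum_{Q\in\Top'}\mathbf{1}_{\calP_{Q}}(P)\,\mu(Q)\lesssim\sum_{Q\in\Top'}\mathbf{1}_{\calP_{Q}}(P)\,\mu(F(P,Q))\leq H\mu(Q_{0}).
\]
Integrate over $P\in\calP$. Each $\calP_{Q}$ has measure $\gtrsim1$, so $\sum_{Q\in\Top'}\mu(Q)\lesssim\mu(Q_{0})$.
\end{proof}

\section{From steep cubes to heavy tubes}

\begin{proof}[Proof of Lemma \ref{l:heavy}]
Translate so that $c_{Q}=0$, and write $r:=\ell(Q)$.

\medskip
\noindent\textbf{Step 1: a piece of $E$ for each steep cube.}
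Let $S$ be steep with $Q\subsetneq S\subset R$. Take $x,y$ as in Definition \ref{d:steep}, and put $U_{S}:=E\cap B(y,\ell(S))$. Then $U_{S}\subset AB_{S}\subset AB_{R}$ and $\mu(U_{S})\geq\ell(S)^{n}/C_{0}$. Some coordinate of $y-x$ has absolute value at least $A\ell(S)/\sqrt{d}\geq6\ell(S)/\rho$, and its index $i$ must exceed $n$. Since $0\in S$, each $z\in U_{S}$ is within $2\ell(S)$ of $y-x$. Hence
\begin{equation}\label{US}
|z'|\leq3\ell(S),\qquad|z_{i}|\geq\frac{4\ell(S)}{\rho},\qquad\frac{A\ell(S)}{2}\leq|z|\leq3A\ell(S).
\end{equation}
By the first two estimates, the \emph{slope} $\sigma(z):=z'/z_{i}$ lies in $I_{0}$. By the third, no point belongs to more than three of the sets $U_{S}$. Choose a family $\calS$ of at least $H/d$ of the cubes $S$ that share the same index $i$, and abbreviate $P_{a}:=P_{i,a}$.

\medskip
\noindent\textbf{Step 2: slopes without heavy tubes.}
Consider the tubes $T(a,s):=\{z\in AB_{R}:|P_{a}z|<s\}$ and the set
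\[
\Theta:=\{a\in I_{0}:\mu(T(a,s))\leq K(3s)^{n}\text{ for all }s\geq r\}.
\]
By Fatou's lemma, $\Theta$ is relatively closed in $I_{0}$. If $x\in Q$ and $s\geq r$, then $|P_{a}x|\leq2s$, so $T(a,s)\subset P_{a}^{-1}(B(P_{a}x,3s))$. It follows that $Q\cap F(P_{a},R)=\emptyset$ for all $a\in I_{0}\setminus\Theta$. It therefore suffices to show that $|I_{0}\setminus\Theta|\gtrsim1$, and we may assume that $\Theta\neq\emptyset$.

Subdivide $I_{0}$ dyadically into half-open cubes, with $I_{0}$ in generation $0$. For $S\in\calS$ and a cube $I$ of generation $m$, let $U_{S}(I):=\{z\in U_{S}:\sigma(z)\in I\}$. We have $P_{a}z=z_{i}(\sigma(z)-a)$, where $|z_{i}|\leq3A\ell(S)$ by \eqref{US}. Also $\diam(I)=2^{1-m}\rho\sqrt{n}$. Thus, with $C_{1}:=36d^{2}$,
\begin{equation}\label{tube}
U_{S}(I)\subset T(a,C_{1}2^{-m}\ell(S)),\qquad a\in I.
\end{equation}
Define $m_{S}$ by $2^{-m_{S}}\ell(S)=r$. Let $g_{S}\colon I_{0}\to[0,\infty)$ be the function that equals $r^{-n}\mu(U_{S}(I))$ on each cube $I$ of generation $m_{S}$. For a cube $I$ of generation $m\leq m_{S}$, we then have
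\begin{equation}\label{avg}
\frac{1}{|I|}\int_{I}g_{S}=\frac{\mu(U_{S}(I))}{(2^{-m}\ell(S))^{n}}.
\end{equation}
With $\lambda:=(3C_{1})^{n}K$, these functions have three properties.
\begin{itemize}
\item[(a)] $\int_{I_{0}}g_{S}\geq|I_{0}|/C_{0}$. This is \eqref{avg} with $m=0$.
\item[(b)] $\int_{I}g_{S}\leq\lambda|I|$ for every dyadic cube $I$ that meets $\Theta$. For generations $m\leq m_{S}$, apply \eqref{avg} and \eqref{tube} with $a\in I\cap\Theta$. The later generations follow, because $g_{S}$ is constant on the cubes of generation $m_{S}$.
\item[(c)] $\sum_{S\in\calS}g_{S}(a)\leq3r^{-n}\mu(T(a,C_{1}r))\leq3\lambda$ for $a\in\Theta$. This follows from \eqref{tube} with $m=m_{S}$, since the sets $U_{S}$ have overlap at most three.
\end{itemize}

\medskip
\noindent\textbf{Step 3: conclusion.}
The relatively open set $I_{0}\setminus\Theta$ is the disjoint union of the maximal dyadic cubes it contains. Their parents meet $\Theta$, so (b) gives $\int_{I_{0}\setminus\Theta}g_{S}\leq2^{n}\lambda|I_{0}\setminus\Theta|$ for all $S\in\calS$. By (c), some $S\in\calS$ satisfies $\int_{\Theta}g_{S}\leq3d\lambda|I_{0}|/H$. For this $S$, property (a) yields
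\[
\frac{|I_{0}|}{C_{0}}\leq\int_{\Theta}g_{S}+\int_{I_{0}\setminus\Theta}g_{S}\leq\frac{3d\lambda}{H}|I_{0}|+2^{n}\lambda|I_{0}\setminus\Theta|.
\]
Choosing $H:=\lceil6dC_{0}\lambda\rceil$, we obtain $|I_{0}\setminus\Theta|\geq|I_{0}|/(2^{n+1}C_{0}\lambda)\gtrsim1$.
\end{proof}

\section{Trees contain few big \texorpdfstring{$\beta$}{beta}-numbers}\label{s:flat}

We use the following result of Dorronsoro \cite[Theorem 2]{Do}. See also \cite[Theorem 1.1]{Or2} for a formulation with cubes. The vector-valued statement follows by treating each coordinate separately.

\begin{thm}[Dorronsoro]
Let $f\colon\R^{n}\to\R^{d-n}$ be $L$-Lipschitz. For a standard dyadic cube $J\subset\R^{n}$ of side-length $\ell(J)$, let $\Lambda_{J}$ be the affine map closest to $f$ in $L^{2}(7J)$. Then, for every dyadic cube $J_{0}\subset\R^{n}$,
\[
\sum_{J\subset J_{0}}\int_{7J}\frac{|f-\Lambda_{J}|^{2}}{\ell(J)^{2}}\lesssim_{L}|J_{0}|.
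\]
\end{thm}

Call $J$ \emph{curved} if $\sup_{7J}|f-\Lambda_{J}|\geq\epsilon\ell(J)/2$. The map $f-\Lambda_{J}$ has Lipschitz constant $\lesssim L$, so a curved cube contributes $\gtrsim_{\epsilon,L}|J|$ to the sum above. Hence
\begin{equation}\label{curved}
\sum_{J\subset J_{0}\text{ curved}}|J|\lesssim_{\epsilon,L}|J_{0}|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:tree}]
Write $\calT:=\calT(R)$. We first claim that
\begin{equation}\label{cone}
|y-c_{Q}|\leq2A\bigl(|y'-c_{Q}'|+\ell(Q)\bigr),\qquad Q\in\calT,\ y\in E\cap B_{R}.
\end{equation}
We may assume that $|y-c_{Q}|>2A\ell(Q)$. Since $|y-c_{Q}|\leq4\ell(R)$, there is a cube $S$ with $Q\subsetneq S\subset R$ and $A\ell(S)<|y-c_{Q}|\leq2A\ell(S)$. This cube is not steep, because $k(Q)=k(R)$. Hence $|y'-c_{Q}'|>\ell(S)\geq|y-c_{Q}|/(2A)$, and \eqref{cone} follows.

For $t\in\R^{n}$, $y\in\R^{d}$ and $n<i\leq d$, define
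\[
f_{i}(t):=\inf_{Q\in\calT}\bigl\{(c_{Q})_{i}+2A(|t-c_{Q}'|+\ell(Q))\bigr\},\qquad h(y):=\inf_{Q\in\calT}\bigl\{|y-c_{Q}|+\ell(Q)\bigr\}.
\]
Each $f_{i}$ is $2A$-Lipschitz, and $h$ is $1$-Lipschitz. For $y\in E\cap B_{R}$ we have $y_{i}\leq f_{i}(y')$ by \eqref{cone}, and $f_{i}(y')\leq y_{i}+3Ah(y)$ by the triangle inequality. So $f:=(f_{n+1},\ldots,f_{d})$ satisfies
\begin{equation}\label{graph}
|y''-f(y')|\leq3Ad\,h(y),\qquad y\in E\cap B_{R}.
\end{equation}
Put $\eta:=\epsilon/(6Ad)$. We split the cubes $Q\in\calT$ with $\beta(Q)\geq\epsilon$ into two families.

\medskip
\noindent\textbf{Case 1: $h(y_{Q})\geq\eta\ell(Q)$ for some $y_{Q}\in E\cap B_{Q}$.}
The set $E_{Q}:=E\cap B(y_{Q},\eta\ell(Q)/2)$ lies in $2B_{Q}\subset2B_{R}$ and has measure $\gtrsim_{\epsilon}\mu(Q)$. On it, $\eta\ell(Q)/2\leq h\leq5\ell(Q)$. So a given point lies in $E_{Q}$ for only $\lesssim_{\epsilon}1$ values of $\ell(Q)$, and for $\lesssim1$ cubes of each side-length. The cubes of this family therefore have total measure $\lesssim_{\epsilon}\mu(2B_{R})\lesssim\mu(R)$.

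\medskip
\noindent\textbf{Case 2: $h<\eta\ell(Q)$ on $E\cap B_{Q}$.}
Let $J_{Q}\subset\R^{n}$ be the dyadic cube of side-length $\ell(Q)$ containing $c_{Q}'$. Every $y\in E\cap B_{Q}$ satisfies $y'\in7J_{Q}$, and $|y''-f(y')|\leq\epsilon\ell(Q)/2$ by \eqref{graph}. Hence $J_{Q}$ is curved, since otherwise the graph of $\Lambda_{J_{Q}}$ would show that $\beta(Q)<\epsilon$. If $J_{Q_{1}}=J_{Q_{2}}$, then $\ell(Q_{1})=\ell(Q_{2})$, and \eqref{cone} gives $|c_{Q_{1}}-c_{Q_{2}}|\lesssim\ell(Q_{1})$. So each dyadic cube of $\R^{n}$ arises from $\lesssim1$ cubes $Q$. Finally, all the cubes $J_{Q}$ lie in the union of $3^{n}$ dyadic cubes of side-length $\ell(R)$. Since $\mu(Q)\sim|J_{Q}|$, estimate \eqref{curved} shows that this family also has total measure $\lesssim_{\epsilon}\mu(R)$.
\end{proof}

\appendix

\section{The theorem of David and Semmes}\label{app}

Here is the dyadic form of Theorem \ref{t:DS}. The proof follows \cite{DS93}, except that the coding argument of Jones \cite{Jo} is carried out by a random choice. In this appendix, implicit constants may also depend on the function $C(\cdot)$ in \eqref{WGL}.

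\begin{proposition}\label{p:DS}
Assume \eqref{WGL}, and assume that for each $Q\in\calD$ there is $V\in G(d,n)$ with $|\pi_{V}(Q)|\geq\delta\ell(Q)^{n}$. Then $E$ has \textup{BPLG}, with $\theta\gtrsim1$ and $L\lesssim1$.
\end{proposition}

\begin{proof}
A ball $B(x_{0},r)$ with $x_{0}\in E$ and $0<r<\diam(E)$ contains a cube $Q_{0}$ with $\ell(Q_{0})\geq r/2$. Rescale so that $\ell(Q_{0})=1$, and choose $\pi=\pi_{V}$ with $|\pi(Q_{0})|\geq\delta$. Let $\epsilon\in(0,\frac18)$ be a constant to be fixed below.

Suppose that $\beta(Q)<\epsilon$, and that some $x,y\in E\cap B_{Q}$ satisfy $|x-y|\geq\ell(Q)/2$ and $|\pi(x-y)|\leq\epsilon\ell(Q)$. We claim that
\begin{equation}\label{thin}
|\pi(Q)|\leq C_{2}\,\epsilon\,\ell(Q)^{n},\qquad C_{2}=C_{2}(d).
\end{equation}
Indeed, $E\cap B_{Q}$ lies within $\epsilon\ell(Q)$ of an $n$-plane $W$. The points of $W$ nearest to $x$ and $y$ determine a unit vector $e$, parallel to $W$, with $|\pi e|\leq12\epsilon$. Let $W'$ be the hyperplane of $W$ that is orthogonal to $e$ and passes through the first of these points. Then $\pi(Q)$ has diameter at most $\ell(Q)$ and lies within $100\epsilon\ell(Q)$ of $\pi(W')$. As $\dim\pi(W')\leq n-1$, this proves \eqref{thin}.

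Let $Z$ be the union of all cubes $Q\subset Q_{0}$ satisfying \eqref{thin}. Summing over the maximal ones, we can fix $\epsilon=\epsilon(d,C_{0},\delta)$ so small that $|\pi(Z)|\leq\delta/2$. Then $\mu(Q_{0}\setminus Z)\geq|\pi(Q_{0}\setminus Z)|\geq\delta/2$. Let
\[
\calB:=\{Q\subset Q_{0}:\beta(Q)\geq\epsilon\}\quad\text{and}\quad N:=\sum_{Q\in\calB}\mathbf{1}_{B_{Q}}.
\]
By \eqref{WGL}, $\int N\,d\mu\lesssim1$. So for some $N_{0}\lesssim1$, the set $F:=\{x\in Q_{0}\setminus Z:N(x)\leq N_{0}\}$ has $\mu(F)\geq\delta/4$.

For each $Q\in\calB$, partition $B_{Q}$ into $m=m(d)$ Borel pieces of diameter at most $\ell(Q)/2$. Select one piece uniformly at random, independently for different cubes. Let $F'$ consist of the points $x\in F$ that lie in the selected piece of $B_{Q}$ whenever $Q\in\calB$ and $x\in B_{Q}$. A point $x\in F$ belongs to $F'$ with probability $m^{-N(x)}\geq m^{-N_{0}}$. We may therefore fix an outcome with $\mu(F')\geq m^{-N_{0}}\delta/4$.

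Given distinct $x,y\in F'$, let $Q\subset Q_{0}$ be the cube containing $x$ with $\ell(Q)/2<|x-y|\leq\ell(Q)$. Both points lie in $B_{Q}$, and they are too far apart to share a piece. Hence $Q\notin\calB$, that is, $\beta(Q)<\epsilon$. Since $x\notin Z$, the cube $Q$ fails \eqref{thin}, and so $|\pi(x-y)|>\epsilon\ell(Q)\geq\epsilon|x-y|$. Thus $F'$ is the graph of an $\epsilon^{-1}$-Lipschitz map defined on a subset of $V$. By Kirszbraun's theorem, this map extends to all of $V$ with the same constant.
\end{proof}

\end{document}
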